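\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Synchronous correlations with four questions]{Synchronous quantum correlations with four questions and two answers}
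\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every synchronous commuting operator correlation with four questions and two answers can be realized in finite dimension. Hence the set $C_q^s(n,2)$ of synchronous quantum correlations is closed if and only if $n\le 4$. We also determine the dimension required by each extreme point with biased marginals. The proof deforms the polynomial representation of the degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$.
\end{abstract}

\maketitle

\section{Introduction}
Two separated parties can use a shared quantum state to correlate their answers to a pair of questions. The correlations available to them depend on the model. Finite dimensional tensor products, arbitrary tensor products, limits of these, and commuting operators on one Hilbert space give four convex sets $C_q\subset C_{qs}\subset C_{qa}\subset C_{qc}$, and Tsirelson's problem asks which of them coincide. Slofstra \cite{Sl19} proved that $C_q$ is in general not closed, and Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} proved that in general $C_{qa}\ne C_{qc}$. Both proofs use many questions, and one would like to know exactly where infinite dimension first makes a difference. We study this for synchronous correlations, in which equal questions always receive equal answers. With $n$ questions and two answers the corresponding sets are denoted by $C_t^s(n,2)$, $t\in\{q,qs,qa,qc\}$. By Paulsen, Severini, Stahlke, Todorov and Winter \cite{PSSTW}, their elements are the first and second moments of $n$ projections with respect to a trace.

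Dykema, Paulsen and Prakash \cite{DPP19} showed that $C_q^s(5,2)$ is not closed. Musat and R{\o}rdam \cite{MR20} gave a shorter proof, for all $n\ge5$. In the other direction, Russell \cite{Ru20a}, \cite{Ru20b} showed that $C_q^s(3,2)$ is closed and equal to $C_{qc}^s(3,2)$, and that dimension $16$ suffices for all its points. This leaves the case $n=4$. To our knowledge it has remained open whether $C_q^s(4,2)$ is closed, and also whether its closure is $C_{qc}^s(4,2)$. Closedness cannot follow from a bound on the dimension, as it does for $n=3$. Indeed, four projections with a scalar sum can require arbitrarily large dimension, see Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS02}, and second moments detect this, see Man\v{c}inska, Prakash and Schafhauser \cite{MPS24}. Moreover, Beigi \cite{Be21} showed that without synchronicity the set $C_q$ for four questions and two answers is not closed.

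In this paper we settle the remaining case. We prove in Theorem \ref{thm:sync} that
\[
C_q^s(4,2)=C_{qs}^s(4,2)=C_{qa}^s(4,2)=C_{qc}^s(4,2).
\]
So five is the least number of questions for which $C_q^s(n,2)$ fails to be closed. We also describe the extreme points. Either all four marginals of an extreme point are unbiased, and dimension $4$ suffices, or the point comes from four projections on $\C^d$ whose dimension vector is a real root of the affine root system $\widetilde D_4$. In the second case the marginals determine $d$, no smaller dimension will do, and every $d$ occurs.

The main idea comes from Groenevelt's work \cite{Gr07} on Wilson polynomials. His degenerate double affine Hecke algebra has four generators with scalar squares and a scalar sum. Two of them can be moved past any polynomial in a suitable element $z$ by a difference-reflection rule, so the module generated by a joint eigenvector of these two is spanned by the powers of $z$. Four symmetries that maximize a linear function of their moments also satisfy quadratic relations, as was observed in \cite{DPP19}, \cite{Ru20b}. These relations depend on six coupling constants. When the constants are equal, they say that the sum of the symmetries is central, which is the situation of \cite{Gr07}. We show that the polynomial representation persists for a dense set of couplings, with two commuting self-adjoint operators in the role of $z$. In a finite factor this forces every non-zero joint eigenprojection of two of the symmetries to be minimal. A biased maximizer therefore lives in a matrix algebra, and its bias tends to zero as the dimension grows. A compactness argument then takes care of the couplings outside the dense set.

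The same deformation gives information on the second moments of unitaries, which were studied by Dykema and Juschenko \cite{DJ11} in connection with Connes' embedding problem. We show that the second moments of four unitaries with respect to any trace are limits of second moments of unitary matrices. We do not decide whether limits are needed here.

The paper is arranged in the following way. In section \ref{sec:alg} we introduce a family of quadratic algebras, analyse its special member by difference-reflection operators, and transfer the result to a dense set of members. In section \ref{sec:mom} we apply this to four symmetries in a finite factor, and we describe the set of their moments and its extreme points. Section \ref{sec:sync} contains the consequences for synchronous correlations and games. The result on unitaries is proved in section \ref{sec:unit}.

\section{A deformation of the degenerate double affine Hecke algebra}\label{sec:alg}
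This section is purely algebraic. Its aim is Theorem \ref{thm:dense}, which is all that we need from it for the study of synchronous correlations.

\subsection{The algebras $\cG(w)$}
Let $\cF=\bigoplus_{k\ge0}\cF_k$ be the free unital complex algebra on $a_1,a_2,a_3,a_4$, graded by word length. A \emph{coupling} is a real symmetric $4\times4$ matrix $w$ with zero diagonal, and we identify the space of couplings with $\R^6$. Let $I(w)\subset\cF$ be the two-sided ideal generated by
\begin{equation}\label{eq:ideal}
a_i^2,\qquad \Big[a_i,\sum_{j}w_{ij}a_j\Big],\qquad i=1,\dots,4.
\end{equation}
This ideal is homogeneous, so $\cG(w)=\cF/I(w)$ is a graded algebra. The elements \eqref{eq:ideal} are the leading terms of the relations
\begin{equation}\label{eq:crit}
A_i^2=1,\qquad \Big[A_i,\sum_j w_{ij}A_j\Big]=0,\qquad i=1,\dots,4,
\end{equation}
which will appear in section \ref{sec:mom}.

\subsection{The constant coupling}
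Let $\one$ denote the coupling with all off-diagonal entries equal to $1$. In $\cG(\one)$ we set
\[
\sigma=a_1+a_2+a_3+a_4,\qquad z=a_1+a_3.
\]
The commutator relations say that $\sigma$ is central. So $\cG(\one)$ is a graded version of the algebra of \cite{Gr07}, with the scalar sum of the four generators replaced by a central element. The next lemma and proposition are the graded versions of the difference-reflection relations and of the spanning set found there. We include the short proofs.

For a polynomial $f$ in two variables we define the reflections
\[
(s_1f)(\sigma,z)=f(\sigma,-z),\qquad (s_2f)(\sigma,z)=f(\sigma,2\sigma-z).
\]

\begin{lem}\label{lem:refl}
For every polynomial $f=f(\sigma,z)$ we have in $\cG(\one)$
\[
a_1f=(s_1f)\,a_1+\frac z2\,(f-s_1f),\qquad
a_2f=(s_2f)\,a_2+\frac{\sigma-z}2\,(f-s_2f).
\]
\end{lem}
\begin{proof}
For $f=1$ and $f=\sigma$ this is clear. Since $a_3=z-a_1$ and $a_4=\sigma-z-a_2$, the relations $a_i^2=0$ give
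\[
a_1z=-za_1+z^2,\qquad a_2z=(2\sigma-z)a_2-(\sigma-z)^2,
\]
which is the case $f=z$. The identity
\[
fg-s_i(fg)=(f-s_if)g+(s_if)(g-s_ig)
\]
shows that the formulas hold for $fg$ if they hold for $f$ and $g$.
\end{proof}

\begin{prop}\label{prop:pbw}
The algebra $\cG(\one)$ is spanned by the elements $\sigma^rz^s\omega$, where $r,s\ge0$ and $\omega$ is a possibly empty word in which the letters $a_1$ and $a_2$ alternate. In particular, for $k\ge1$,
\begin{equation}\label{eq:special}
\cG(\one)_k=\sum_{r=0}^k\C\,\sigma^rz^{k-r}+\cG(\one)_{k-1}a_1+\cG(\one)_{k-1}a_2,
\end{equation}
and $\dim\cG(\one)_k\le(k+1)^2$.
\end{prop}
\begin{proof}
The span of these elements contains $1$ and is stable under left multiplication by $\sigma$ and $z$. By Lemma \ref{lem:refl} and $a_1^2=a_2^2=0$ it is also stable under left multiplication by $a_1$ and $a_2$. These four elements generate $\cG(\one)$, which proves the first statement. We obtain \eqref{eq:special} by sorting the spanning elements according to the last letter of $\omega$. There are two alternating words of each positive length, so the number of spanning elements of degree $k$ is $(k+1)+2(1+\dots+k)=(k+1)^2$.
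\end{proof}

\subsection{Two commuting elements}
For a general coupling $\sigma$ is not central, and we need a substitute for the pair $\sigma,z$. Let $\Omega\subset\R^{12}$ be the set of triples $(u,v,c)$ of vectors in $\R^4$ such that $c_1,\dots,c_4$ are distinct. To a point of $\Omega$ we associate the coupling $w=\Lambda(u,v,c)$ with entries
\[
w_{ij}=\frac{u_iv_j-u_jv_i}{c_i-c_j},\qquad i\ne j,
\]
and the elements $x=\sum_iu_ia_i$ and $y=\sum_iv_ia_i$ of $\cF_1$. Matrices of this form are known as Loewner matrices. The following identity is familiar from the Lax equations of the Gaudin model.

\begin{lem}\label{lem:comm}
For $w=\Lambda(u,v,c)$ we have in $\cF$
\[
[x,y]=\sum_ic_i\Big[a_i,\sum_jw_{ij}a_j\Big].
\]
\end{lem}
\begin{proof}
Both sides are equal to $\sum_{i<j}(c_i-c_j)w_{ij}[a_i,a_j]$.
\end{proof}

Because there are only four generators, almost every coupling has this form.

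\begin{lem}\label{lem:image}
The image of $\Lambda:\Omega\to\R^6$ is dense.
\end{lem}
\begin{proof}
We show that the image contains every $w$ for which the numbers
\[
p_1=w_{12}w_{34},\qquad p_2=w_{13}w_{24},\qquad p_3=w_{14}w_{23}
\]
are distinct. For $c\in\R^4$ put $r_1=(c_1-c_2)(c_3-c_4)$ and $r_2=(c_1-c_3)(c_2-c_4)$. Then $(c_1-c_4)(c_2-c_3)=r_2-r_1$, so the skew-symmetric matrix $\big((c_i-c_j)w_{ij}\big)$ has Pfaffian
\[
r_1p_1-r_2p_2+(r_2-r_1)p_3=r_1(p_1-p_3)-r_2(p_2-p_3).
\]
The cross-ratio $r_1/r_2$ of four distinct real numbers takes every real value other than $0$ and $1$. So we can choose distinct $c_i$ with $r_1/r_2=(p_2-p_3)/(p_1-p_3)$, and then the Pfaffian vanishes. A real skew-symmetric $4\times4$ matrix with zero Pfaffian has rank at most $2$, hence it has the form $(u_iv_j-u_jv_i)$ with $u,v\in\R^4$.
\end{proof}

\subsection{Admissible couplings}
We now ask that \eqref{eq:special} hold with $x,y$ in place of $\sigma,z$, and for every pair of generators.

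\begin{Def}
A coupling $w$ is admissible if $w=\Lambda(u,v,c)$ for some $(u,v,c)\in\Omega$ such that
\begin{equation}\label{eq:adm}
\cF_k=I(w)_k+\sum_{r=0}^k\C\,x^ry^{k-r}+\cF_{k-1}a_i+\cF_{k-1}a_j
\end{equation}
for all $k\ge1$ and all $i\ne j$.
\end{Def}

\begin{thm}\label{thm:dense}
The admissible couplings are dense in $\R^6$.
\end{thm}
\begin{proof}
Fix $k$, $i$ and $j$, and for the moment regard $w,u,v$ as independent variables. The right hand side of \eqref{eq:adm} is spanned by a finite list of vectors. These are the products $\alpha\rho\beta$ of degree $k$, with $\alpha,\beta$ words and $\rho$ one of the elements \eqref{eq:ideal}, the elements $x^ry^{k-r}$, and the words of length $k$ that end in $a_i$ or $a_j$. Their coordinates in the basis of words are real polynomials in $(w,u,v)$. Let $P_{kij}(w,u,v)$ be the sum of the squares of the $4^k\times4^k$ minors of the matrix of coordinates. Then \eqref{eq:adm} holds if and only if $P_{kij}(w,u,v)\ne0$.

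We claim that the rational function
\[
Q_{kij}(u,v,c)=P_{kij}\big(\Lambda(u,v,c),u,v\big)
\]
is not identically zero on $\Omega$. After permuting the indices we may assume that $(i,j)=(1,2)$. Put
\[
u^0=(1,1,1,1),\qquad v^\eps=(1+\eps,\eps,1,0).
\]
For $u=u^0$ and $v=v^0$ we have $x=\sigma$ and $y=z$, so $P_{k12}(\one,u^0,v^0)\ne0$ by \eqref{eq:special}. By continuity $P_{k12}(\one,u^0,v^\eps)\ne0$ for small $\eps>0$. For $0<\eps<1$ the point $(u^0,v^\eps,-v^\eps)$ lies in $\Omega$, and $\Lambda$ maps it to $\one$. This proves the claim.

The zero set of each $Q_{kij}$ therefore has Lebesgue measure zero. There are countably many of these functions, so the set $\Omega'\subset\Omega$ on which none of them vanishes is dense in $\Omega$. The couplings in $\Lambda(\Omega')$ are admissible. Since $\Lambda$ is continuous, they are dense in $\Lambda(\Omega)$, and by Lemma \ref{lem:image} they are dense in $\R^6$.
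\end{proof}

\section{Moments of four symmetries}\label{sec:mom}
We now turn to operators. By a \emph{symmetry} we mean a self-adjoint unitary, and by a \emph{trace} we mean a tracial state. The symbol $\Tr$ denotes the unnormalized trace of a matrix.

\subsection{The moment sets}
Let $A_1,\dots,A_n$ be symmetries in a unital $C^*$-algebra with a trace $\tau$. Their \emph{moments} are the real numbers
\[
m_i=\tau(A_i),\qquad g_{ij}=\tau(A_iA_j).
\]
The matrix $g$ is symmetric and positive semidefinite, with unit diagonal. We use the $m_i$ and the $g_{ij}$ with $i<j$ as coordinates, and we say that the algebra \emph{realizes} the point $(m,g)$.

Let $\cM(n)$ be the set of all points obtained in this way. It is the image of the set of traces on the full group $C^*$-algebra $C^*(\Z_2^{*n})$ under a continuous affine map, so it is compact and convex. Let $\cM_\fin(n)$ be the subset of points realized by finite dimensional algebras. Direct sums show that it is convex too. We abbreviate $\cM=\cM(4)\subset\R^{10}$ and $\cM_\fin=\cM_\fin(4)$.

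\begin{Def}
{\rm (a)} $\cE_0$ is the set of points $(0,g)$, where $g$ is a real positive semidefinite $4\times4$ matrix with unit diagonal.

{\rm (b)} For $d\ge1$, $\cE_d$ is the set of moments of the quadruples of symmetries in $M_d(\C)$ that satisfy
\begin{equation}\label{eq:root}
(\Tr A_1)^2+(\Tr A_2)^2+(\Tr A_3)^2+(\Tr A_4)^2=4.
\end{equation}

{\rm (c)} $\cE=\bigcup_{d\ge0}\cE_d$.
\end{Def}

The points of $\cE_d$, $d\ge1$, satisfy $|m|=2/d$, where $|m|$ is the Euclidean norm. Since $\Tr A_i\equiv d \pmod 2$, condition \eqref{eq:root} means that
\begin{equation}\label{eq:parity}
dm=(\pm1,\pm1,\pm1,\pm1)\ \text{ for odd } d,\qquad
dm=(\pm2,0,0,0)\ \text{ for even } d,
\end{equation}
up to the order of the entries.

\begin{rem}
If $r_i$ is the rank of the projection $(1+A_i)/2$, then \eqref{eq:root} reads $d^2+\sum_ir_i^2-d\sum_ir_i=1$. This says that $(d;r_1,r_2,r_3,r_4)$ is a real root of $\widetilde D_4$.
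\end{rem}

\begin{lem}\label{lem:compact}
Every point of $\cE_0$ is realized by $M_4(\C)$. The set $\cE$ is compact and is contained in $\cM_\fin$.
\end{lem}
\begin{proof}
The first statement is Tsirelson's construction \cite{Ts80}. Write $g_{ij}=\langle\xi_i,\xi_j\rangle$ with unit vectors $\xi_i\in\R^4$, and let $\gamma_1,\dots,\gamma_4\in M_4(\C)$ be anticommuting symmetries. Then the $A_i=\sum_k\xi_{ik}\gamma_k$ are symmetries with moments $(0,g)$. Hence $\cE\subset\cM_\fin$.

Each $\cE_d$ is compact. Suppose that a sequence of points $(m^{(k)},g^{(k)})\in\cE_{d_k}$ converges and that $d_k\to\infty$. Then $|m^{(k)}|=2/d_k\to0$, and the limit of the $g^{(k)}$ is positive semidefinite with unit diagonal. So the limit lies in $\cE_0$. It follows that the bounded set $\cE$ is closed.
\end{proof}

\subsection{Maximizers}
For $h\in\R^4$ and a coupling $w$ we define the linear function
\[
\ell_{h,w}(m,g)=\sum_ih_im_i+\sum_{i<j}w_{ij}g_{ij}.
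\]
Every linear function on $\R^{10}$ is of this form. The variational argument in the next lemma is taken from \cite{DPP19}, \cite{Ru20b}.

\begin{lem}\label{lem:crit}
The maximum of $\ell_{h,w}$ on $\cM$ is attained at the moments of four symmetries that generate a finite factor $M$ and satisfy the relations \eqref{eq:crit}.
\end{lem}
\begin{proof}
The traces on $C^*(\Z_2^{*4})$ at which the maximum is attained form a non-empty closed face of the set of all traces. So one of them, say $\tau$, is an extreme trace. The von Neumann algebra $M$ generated by its GNS representation is then a finite factor, on which $\tau$ is a faithful normal trace. Let $A_1,\dots,A_4\in M$ be the images of the generators.

Fix $i$, and put $B_i=\sum_jw_{ij}A_j$ and $H=[A_i,B_i]$. Then $H^*=-H$. If we replace $A_i$ by the symmetry $e^{tH}A_ie^{-tH}$, $t\in\R$, and keep the other three symmetries, the value of $\ell_{h,w}$ becomes a constant plus $\tau(e^{tH}A_ie^{-tH}B_i)$. This function of $t$ has a maximum at $t=0$, so
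\[
0=\tau([H,A_i]B_i)=\tau(H[A_i,B_i])=-\tau(H^*H).
\]
Hence $H=0$.
\end{proof}

For $\eps=\pm1$ let $E_i^\eps=(1+\eps A_i)/2$ be the spectral projections of $A_i$. The next proposition is the step in which the polynomial representation is used.

\begin{prop}\label{prop:minimal}
Let $w$ be admissible, and let $A_1,\dots,A_4$ be symmetries that generate a finite factor $M$ and satisfy \eqref{eq:crit}. Then for $i\ne j$ and $\eps,\eps'\in\{\pm1\}$, the projection
\[
e=E_i^\eps\wedge E_j^{\eps'}
\]
is either zero or a minimal projection of $M$.
\end{prop}
\begin{proof}
Choose $(u,v,c)$ as in the definition of admissibility. Let $\pi:\cF\to M$ be the homomorphism with $\pi(a_l)=A_l$. The operators $X=\pi(x)$ and $Y=\pi(y)$ are self-adjoint because $u$ and $v$ are real. They commute by Lemma \ref{lem:comm} and \eqref{eq:crit}. So $\cC=\C[X,Y]$ is a commutative $*$-subalgebra of $M$.

Put $\cB=\pi(\cF)$ and $\cB_k=\pi(\cF_0+\dots+\cF_k)$. We first show that
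\begin{equation}\label{eq:cyclic}
\cB e=\cC e.
\end{equation}
Let $k\ge1$. The map $\pi$ sends $a_l^2$ to $1$ and the commutators in \eqref{eq:ideal} to $0$, so $\pi(I(w)_k)\subset\cB_{k-1}$. Furthermore $A_ie=\eps e$ and $A_je=\eps'e$. Applying $\pi$ to \eqref{eq:adm} and multiplying by $e$ on the right, we find
\[
\cB_ke\subset\cC e+\cB_{k-1}e.
\]
Since $\cB_0e=\C e$, induction on $k$ gives \eqref{eq:cyclic}.

Assume that $e\ne0$, and let $K$ be the closure of $Me$ in $L^2(M,\tau)$. The $*$-algebra $\cB$ is dense in $L^2(M,\tau)$, so by \eqref{eq:cyclic} the vector $e$ is cyclic for the action of $\cC$ on $K$ by left multiplication. An abelian von Neumann algebra with a cyclic vector is maximal abelian. Hence the commutant of $\cC$ in $B(K)$ is abelian. The algebra $eMe$ acts on $K$ by right multiplication. This action is faithful because $e\in K$, and it commutes with $\cC$. So $eMe$ is abelian. Being a corner of a factor, $eMe$ is also a factor, and therefore $eMe=\C e$.
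\end{proof}

\begin{prop}\label{prop:inE}
Under the assumptions of Proposition \ref{prop:minimal}, the moments of $A_1,\dots,A_4$ lie in $\cE$. If $m\ne0$, then $M\cong M_d(\C)$ for some $d$, and \eqref{eq:root} holds.
\end{prop}
\begin{proof}
If $m=0$, the moments lie in $\cE_0$. Suppose that $m\ne0$. For $i\ne j$ choose the signs so that $\eps m_i=|m_i|$ and $\eps'm_j=|m_j|$. Projections in a finite von Neumann algebra satisfy $\tau(p\wedge q)=\tau(p)+\tau(q)-\tau(p\vee q)$, so
\begin{equation}\label{eq:meet}
\tau\big(E_i^\eps\wedge E_j^{\eps'}\big)\ge\tau(E_i^\eps)+\tau(E_j^{\eps'})-1=\tfrac12\big(|m_i|+|m_j|\big).
\end{equation}
The right hand side is positive for some pair $i,j$. By Proposition \ref{prop:minimal} the finite factor $M$ then has a minimal projection, so $M\cong M_d(\C)$ for some $d$.

Proposition \ref{prop:minimal} now shows that the left hand side of \eqref{eq:meet} is at most $1/d$ for every pair $i\ne j$. Thus the integers $n_i=\Tr A_i=dm_i$ satisfy
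\[
|n_i|+|n_j|\le2,\qquad i\ne j.
\]
They are not all zero, and they all have the parity of $d$. For odd $d$ it follows that $|n_i|=1$ for all $i$. For even $d$ it follows that one of the $n_i$ is $\pm2$ and that the others are zero. In both cases \eqref{eq:root} holds.
\end{proof}

\subsection{Finite dimensional realization}
Proposition \ref{prop:inE} says nothing about couplings that are not admissible. Since $\cE$ is compact, we can do without them.

\begin{thm}\label{thm:main}
We have $\cM=\conv\cE=\cM_\fin$. Every point of $\cM$ is realized by a direct sum of at most $11$ matrix algebras.
\end{thm}
\begin{proof}
By Lemma \ref{lem:compact}, $\conv\cE$ is a compact convex set and
\[
\conv\cE\subset\cM_\fin\subset\cM.
\]
Let $h\in\R^4$ and let $w$ be admissible. Lemma \ref{lem:crit} and Proposition \ref{prop:inE} give
\begin{equation}\label{eq:support}
\max_{\cM}\ell_{h,w}=\max_{\cE}\ell_{h,w}.
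\end{equation}
Both sides are continuous functions of $(h,w)$, because $\cM$ and $\cE$ are compact. By Theorem \ref{thm:dense}, identity \eqref{eq:support} therefore holds for all $(h,w)$. A point of $\cM$ outside $\conv\cE$ could be strictly separated from $\conv\cE$ by a linear function, which would contradict \eqref{eq:support}. So $\cM=\conv\cE$. The last statement follows from Carath\'eodory's theorem in $\R^{10}$.
\end{proof}

\subsection{Extreme points}
Theorem \ref{thm:main} allows us to read off from the first moments which dimension an extreme point needs. To see that all dimensions occur we use quadruples with a scalar sum. These are known from \cite{KRS02}, and we recall a construction.

\begin{lem}\label{lem:scalar}
For every $d\ge1$ there are four symmetries in $M_d(\C)$ with sum $2/d$.
\end{lem}
\begin{proof}
The scalars $0$ and $2$ are sums of two signs. For $|\lambda|\le2$ the matrix $\mathrm{diag}(\lambda,-\lambda)$ is the sum of the two symmetries
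\[
\frac12\begin{pmatrix}\lambda&\pm\sqrt{4-\lambda^2}\\ \pm\sqrt{4-\lambda^2}&-\lambda\end{pmatrix}.
\]
Put $\gamma=2/d$ and $Z=\mathrm{diag}(z_0,\dots,z_{d-1})$, where $z_{2r}=2-2r\gamma$ and $z_{2r-1}=-z_{2r}$. Then $Z$ consists of the block $z_0=2$, blocks $\mathrm{diag}(\lambda,-\lambda)$ with $|\lambda|\le2$, and, if $d$ is even, a last block $z_{d-1}=0$. Since
\[
\gamma-z_{2r}=(2r+1)\gamma-2=-(\gamma-z_{2r+1}),
\]
the matrix $\gamma-Z$ consists of blocks $\mathrm{diag}(\lambda,-\lambda)$ with $|\lambda|\le2$ and, if $d$ is odd, a last block $0$. So $Z$ and $\gamma-Z$ are both sums of two symmetries.
\end{proof}

\begin{thm}\label{thm:extreme}
Let $(m,g)$ be an extreme point of $\cM$.

{\rm (a)} If $m=0$, the point is realized by $M_4(\C)$.

{\rm (b)} If $m\ne0$, then $d=2/|m|$ is an integer and $(m,g)\in\cE_d$. If the point is realized by $\bigoplus_lM_{k_l}(\C)$ with a faithful trace, then $d$ divides every $k_l$.

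{\rm (c)} Every integer $d\ge1$ occurs in {\rm (b)}.
\end{thm}
\begin{proof}
An extreme point of $\conv\cE$ lies in $\cE$. This gives (a) and the first statement of (b).

Suppose that the point is realized by a direct sum with a faithful trace. Then it is a convex combination, with positive weights, of the points realized by the summands. By extremality each summand $M_k(\C)$ realizes $(m,g)$ itself, so the numbers $km_i$ are integers with the parity of $k$. We now use \eqref{eq:parity}. For odd $d$ we find that $k/d$ is an integer. For even $d$ the zero entries of $m$ show that $k$ is even, and the non-zero entry then shows that $2k/d$ is even. In both cases $d$ divides $k$.

For (c), the expression $\tau\big((A_1+A_2+A_3+A_4-2/d)^2\big)$ is a non-negative affine function on $\cM$. By Lemma \ref{lem:scalar} its zero set is a non-empty closed face of $\cM$, so it contains an extreme point $(m,g)$ of $\cM$. By the Cauchy--Schwarz inequality $\sum_im_i=2/d$. Hence $m\ne0$, and $(m,g)\in\cE_k$ for some $k\ge1$. By \eqref{eq:parity} the positive number $k\sum_im_i=2k/d$ is $2$ or $4$, and it can be $4$ only if $k$ is odd. The value $4$ would give $k=2d$, which is even. So $k=d$.
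\end{proof}

\section{Synchronous correlations}\label{sec:sync}
It remains to translate the results of section \ref{sec:mom} into the language of the introduction.

\subsection{The correlation sets}
We label the two answers by $\pm1$. The set $C_{qc}(n,2)$ consists of the arrays
\[
p(a,b\,|\,i,j)=\langle E_i^aF_j^b\psi,\psi\rangle,\qquad a,b=\pm1,\quad 1\le i,j\le n,
\]
where $\psi$ is a unit vector in a Hilbert space, $\{E_i^+,E_i^-\}$ and $\{F_j^+,F_j^-\}$ are pairs of complementary projections, and every $E_i^a$ commutes with every $F_j^b$. In $C_{qs}(n,2)$ the two families act on the two factors of a tensor product. In $C_q(n,2)$ these factors are moreover finite dimensional, and $C_{qa}(n,2)$ is the closure of $C_q(n,2)$. A correlation is synchronous if $p(a,b\,|\,i,i)=0$ for $a\ne b$, and $C_t^s(n,2)$ is the set of synchronous elements of $C_t(n,2)$.

We use the following result from \cite[\S5]{PSSTW}. An array $p$ lies in $C_{qc}^s(n,2)$ if and only if $p(a,b\,|\,i,j)=\tau(E_i^aE_j^b)$ for pairs of complementary projections $\{E_i^+,E_i^-\}$ in a unital $C^*$-algebra with a trace $\tau$. It lies in $C_q^s(n,2)$ if and only if this algebra can be chosen finite dimensional. With $A_i=E_i^+-E_i^-$ we have
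\begin{equation}\label{eq:dict}
p(a,b\,|\,i,j)=\tfrac14\big(1+am_i+bm_j+ab\,g_{ij}\big).
\end{equation}
So \eqref{eq:dict} is an injective affine map that sends $\cM(n)$ onto $C_{qc}^s(n,2)$ and $\cM_\fin(n)$ onto $C_q^s(n,2)$.

\begin{thm}\label{thm:sync}
For $n\le4$,
\[
C_q^s(n,2)=C_{qs}^s(n,2)=C_{qa}^s(n,2)=C_{qc}^s(n,2).
\]
The set $C_q^s(n,2)$ is closed if and only if $n\le4$.
\end{thm}
\begin{proof}
For $n=4$ the smallest and the largest of the four sets coincide by Theorem \ref{thm:main} and \eqref{eq:dict}. For $n<4$ we add symmetries equal to $1$. Since $\cM(n)$ is compact, $C_q^s(n,2)$ is closed for $n\le4$. That it is not closed for $n\ge5$ is the theorem of \cite{DPP19}, \cite{MR20}.
\end{proof}

\subsection{Games}
A game with four questions and two answers consists of a probability distribution $\mu$ on the pairs $(i,j)$ and a function $V(a,b\,|\,i,j)$ with values in $\{0,1\}$. A correlation $p$ wins with probability $\sum\mu(i,j)V(a,b\,|\,i,j)p(a,b\,|\,i,j)$. The \emph{synchronous commuting value} of the game is the maximum of this probability over $C_{qc}^s(4,2)$.

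\begin{cor}
For every game with four questions and two answers, the synchronous commuting value is attained by a synchronous strategy that uses a maximally entangled state of finite dimension. For every $d\ge4$, a strategy of this kind with local dimension at most $d$ comes within $1/(d+1)$ of this value.
\end{cor}
\begin{proof}
The winning probability is an affine function on $\cM=\conv\cE$, so its maximum is attained at a point $(m,g)\in\cE$. This point is realized by a single matrix algebra $M_k(\C)$. The corresponding correlation is obtained from the state $k^{-1/2}\sum_le_l\otimes e_l$ when one party measures the $A_i$ and the other measures their transposes.

If $k>d$, then $|m|=2/k\le2/(d+1)$. We replace $(m,g)$ by $(0,g)\in\cE_0$, which is realized in dimension $4$. By \eqref{eq:dict}, the distribution of the answers to $(i,j)$ changes in total variation by
\[
\frac18\sum_{a,b}|am_i+bm_j|=\frac12\max\big(|m_i|,|m_j|\big)\le\frac1{d+1}.
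\]
The winning probability changes by at most the same amount.
\end{proof}

\section{Moments of four unitaries}\label{sec:unit}
We conclude with an application of the dimension estimate in Proposition \ref{prop:pbw}. Let $\cU$ be the compact convex set of all matrices $\big(\tau(U_i^*U_j)\big)_{i,j=1}^4$, where $U_1,\dots,U_4$ are unitaries in a unital $C^*$-algebra with a trace $\tau$. Let $\cU_\fin$ be the convex subset that comes from finite dimensional algebras. Its closure is also the closure of the subset that comes from matrix algebras, since the weights of a trace can be approximated by rational numbers.

\begin{thm}\label{thm:unit}
The set $\cU_\fin$ is dense in $\cU$.
\end{thm}

For the proof we need a special case of a theorem of Kirchberg and Vaillant \cite{KV92}, whose argument we recall.

\begin{lem}\label{lem:KV}
Let $N_0\subset N_1\subset\cdots$ be $*$-invariant subspaces of a $C^*$-algebra $N$ with dense union, such that $N_kN_l\subset N_{k+l}$. If $\dim N_k$ is bounded by a polynomial in $k$, then $N$ is nuclear.
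\end{lem}
\begin{proof}
Let $B$ be a $C^*$-algebra and let $\xi\in N_k\otimes B$. Expand $\xi$ in an Auerbach basis of $N_k$, that is, a basis of unit vectors whose dual functionals have norm one. Applying slice maps, we see that the coefficients have norm at most $\|\xi\|_{\min}$. So $\|\xi\|_{\max}\le\dim N_k\cdot\|\xi\|_{\min}$. For $(\xi^*\xi)^r\in N_{2kr}\otimes B$ this estimate gives
\[
\|\xi\|_{\max}\le(\dim N_{2kr})^{1/2r}\,\|\xi\|_{\min}.
\]
Letting $r\to\infty$, we find that the two norms agree on $\bigcup_kN_k\otimes B$. By density they agree on the algebraic tensor product of $N$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
In this proof $w$ is a Hermitian $4\times4$ matrix with zero diagonal. Every real linear function of the off-diagonal entries of a Hermitian matrix gives on $\cU$ a function of the form
\[
\ell_w=\sum_{i\ne j}w_{ij}\,\tau(U_i^*U_j).
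\]
As in the proof of Theorem \ref{thm:main}, it is enough to show that for a dense set of $w$ the maximum of $\ell_w$ on $\cU$ is attained in the closure of $\cU_\fin$.

Take a maximizing quadruple, and pass to the GNS representation. The unitaries then generate a von Neumann algebra with separable predual and a faithful normal trace $\tau$. The operator
\[
R_i=\sum_j\big(w_{ij}U_i^*U_j-w_{ji}U_j^*U_i\big)
\]
is skew-adjoint. If we replace $U_i$ by $U_ie^{tR_i}$, the derivative of $\ell_w$ at $t=0$ is $\tau(R_i^*R_i)$. Hence $R_i=0$, and also
\[
U_iR_iU_i^*=\sum_j\big(w_{ij}U_jU_i^*-w_{ji}U_iU_j^*\big)=0.
\]

Define a linear map $\phi$ on $\cF_{2k}$ by
\[
\phi(a_{i_1}a_{i_2}\cdots a_{i_{2k}})=U_{i_1}^*U_{i_2}\cdots U_{i_{2k-1}}^*U_{i_{2k}},
\]
and put $N_k=\phi(\cF_{2k})$. These spaces are increasing and $*$-invariant, and $N_kN_l\subset N_{k+l}$. Let $J_k(w)\subset\cF_{2k}$ be the span of the following elements, in which $\alpha$ and $\beta$ are words of total length $2k-2$:
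\begin{align*}
&\alpha\,a_i^2\,\beta,\\
&\alpha\sum_j\big(w_{ij}a_ia_j-w_{ji}a_ja_i\big)\beta&&\text{if $\alpha$ has even length},\\
&\alpha\sum_j\big(w_{ij}a_ja_i-w_{ji}a_ia_j\big)\beta&&\text{if $\alpha$ has odd length}.
\end{align*}
By unitarity and the two relations above, $\phi(J_k(w))\subset N_{k-1}$. So the dimension of $N_k/N_{k-1}$ is at most the codimension of $J_k(w)$ in $\cF_{2k}$.

We have $J_k(\one)=I(\one)_{2k}$, and by Proposition \ref{prop:pbw} this space has codimension at most $(2k+1)^2$. The bound is certified by a minor that is a polynomial in the real coordinates of $w$ and does not vanish at $w=\one$. So it holds for almost every $w$, for all $k$ simultaneously. For such $w$ we get $\dim N_k\le(2k+1)^3$.

By Lemma \ref{lem:KV} the $C^*$-algebra $N$ generated by the $U_i^*U_j$ is nuclear. Its weak closure $N''$ is therefore injective, and hence approximately finite dimensional by Connes' theorem, see \cite{Co76}, \cite{BO08}. The unitaries $V_j=U_1^*U_j$ lie in $N''$ and satisfy $V_i^*V_j=U_i^*U_j$. They can be approximated in the norm of $L^2(N'',\tau)$ by unitaries from a common finite dimensional unital subalgebra. So the maximizing point lies in the closure of $\cU_\fin$.
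\end{proof}

\end{document}
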